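\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ping}{\textsf{ping}}
\newcommand{\jam}{\textsf{jam}}

\title{Erasure Correction for Noisy Radio Networks\\ with $O(\log^2\Delta)$ Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a noisy radio network each reception is erased independently with constant probability, and a listener cannot tell an erasure from silence or from a collision. Censor-Hillel, Haeupler, Hershkowitz and Zuzic showed that any faultless protocol can be simulated in this model with multiplicative overhead $O(\Delta\log^2\Delta)$, where $\Delta$ is the maximum degree. They asked whether $\poly(\log\Delta)$ is possible.

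We show that it is. Every $T$-round protocol on $n$ nodes can be simulated with high probability in $O(T\log^2\Delta+\log n\log\Delta)$ rounds. For non-adaptive protocols we reduce the overhead from $O(\log^3\Delta\log\log n\log\log\log n)$ to $O(\log\Delta)$. Neither simulation uses any knowledge of the topology, and we prove matching lower bounds for all such simulations. When $\log n\le T\le\Delta^{1-\eps}$, the optimal overhead is $\Theta(\min\{\log n,\log^2\Delta\})$ for general protocols and $\Theta(\log\Delta)$ for non-adaptive ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

The radio network model of Chlamtac and Kutten~\cite{CK85} captures interference in multi-hop wireless networks: a listener gets a message precisely when a single neighbor is broadcasting. The noisy radio network model~\cite{CHHZ17} adds unreliability by erasing each reception with constant probability. A basic question is what it costs to run a protocol for the first model in the second.

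Repeating each round $O(\log n)$ times works for all protocols of polynomial length. Censor-Hillel, Haeupler, Hershkowitz and Zuzic~\cite{CHHZ19} asked for a cost that depends on the maximum degree $\Delta$ instead of the number of nodes $n$. They let different parts of the network advance at different speeds, and they identified three challenges for this approach.
\begin{enumerate}
\item Delays spread from node to node, and their accumulation has to be bounded.
\item Nodes need information about how far their neighbors have advanced.
\item A node that hears nothing must decide whether it was supposed to hear something.
\end{enumerate}
With an oracle that removes the last two challenges, they simulate $T$ rounds in $O(T\log\Delta+\log n)$ rounds. Without the oracle they need $O((T+\log n)\log^3\Delta\log\log n\log\log\log n)$ rounds for \emph{non-adaptive} protocols, in which nodes are told when to expect messages. For general protocols they need $O((T\log\Delta+\log n)\Delta\log\Delta)$ rounds, since every node hears from each of its neighbors for every simulated round. They left open whether the third challenge can be met with $\poly(\log\Delta)$ overhead.

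Our starting point is that a node does not have to hear from all of its neighbors in order to learn something about all of them. A single successful reception proves that every other neighbor was silent, and erasures cannot forge this proof.

\subsection{Our Contributions}

We answer the open question, and we show that our simulations are optimal over a wide range of parameters. Formal statements appear in Section~\ref{sec:overview}.

\begin{enumerate}
\item \textbf{Non-Adaptive Protocols } We simulate non-adaptive protocols with overhead $O(\log\Delta)$. This is the overhead that was previously obtained with the oracle. (Section~\ref{sec:nonadaptive})

\item \textbf{General Protocols } Our main result is a simulation of arbitrary protocols with overhead $O(\log^2\Delta)$. The best previous bound that we know of is $O(\min\{\log n,\Delta\log^2\Delta\})$. The simulation needs no identifiers and no knowledge of the topology, and it lengthens messages by $O(1)$ bits. (Section~\ref{sec:general})

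\item \textbf{Lower Bounds } It is natural to hope that $O(T\log\Delta+\log n)$ rounds suffice for all protocols even without the oracle. We show that this is false for simulations that are not given the topology. For every $T\le\Delta^{1-\eps}$ they need $\Omega(T\min\{\log n,\log^2\Delta\})$ rounds for general protocols and $\Omega(T\log\Delta)$ rounds for non-adaptive ones. These bounds hold in undirected networks and allow arbitrary coding, public randomness and messages of unbounded length. (Section~\ref{sec:lower})
\end{enumerate}

The upper bounds hold for every $T$. The lower bounds do not cover longer protocols, nor simulations designed for one known network.

\section{Related Work}

\subsection{Robust Communication}
The closest work is~\cite{CHHZ19}. We take from it the problem, the use of local progress counters, and the ``blaming chain'' analysis of delays. That paper also proves $\Omega(\log\Delta)$ lower bounds for simulations that do not use coding or that respect the direction of information flow, and it conjectures an unconditional bound. Efremenko, Kol and Saxena~\cite{EKS19} settled this conjecture by constructing a multi-hop network and a protocol whose simulation requires overhead $\Omega(\log n)$. Their result is incomparable with our lower bounds. It concerns a fixed network, whereas we use the fact that the network is unknown and obtain the dependence on $\Delta$. The same authors showed that constant overhead is possible in a single-hop network~\cite{EKS18}. For point-to-point networks, which have no collisions, Rajagopalan and Schulman~\cite{RS94} achieve overhead $O(\log\Delta)$.

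\subsection{Radio Networks}
We use two known tools. The first is the Decay technique of Bar-Yehuda, Goldreich and Itai~\cite{BGI92}, which tries geometrically decreasing broadcast probabilities. The second is to test a set of nodes for emptiness by letting it broadcast together with a helper. Kowalski and Pelc~\cite{KP05} use this in their procedure Echo to emulate collision detection, and collisions serve as signals in the noisy setting in~\cite{EKS18}. We select the helpers by Decay, so that all nodes can run such tests at once. Our lower bound for general protocols uses receivers with degrees on many scales, an idea from the $\Omega(\log^2 n)$ broadcast lower bound of Alon, Bar-Noy, Linial and Peleg~\cite{ABLP91}. See also~\cite{GHLN12} for its use in local broadcast.

\subsection{Simulations}
Keeping adjacent nodes within one step of each other is the principle of Awerbuch's synchronizer $\alpha$~\cite{Awe85}. That synchronizer sends a message over every edge in every step. We enforce the same invariant with one reception per node and step. Simulations over noisy beeping networks are studied in~\cite{AGL22,Dav23}.

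\section{Model and Assumptions}

We use the model of~\cite{CHHZ19}. Logarithms are to base two unless written $\ln$.

\textbf{Radio Networks } A network is an undirected graph on $n$ nodes with all degrees at most $\Delta$, where $2\le\Delta\le n$. We write $N(v)$ for the set of neighbors of $v$. In each synchronous round a node broadcasts an $O(\log n)$-bit message or listens. A listener with exactly one broadcasting neighbor receives that neighbor's message. In all other cases a node receives nothing.

\textbf{Noisy Radio Networks } In the noisy model each node has a \emph{fault} in each round independently with probability $p\in(0,1)$. A node with a fault receives nothing in that round, and it is not notified of the fault. We treat $p$ as a constant.

\textbf{Protocols } A protocol specifies the action of a node from its identity, the parameters $n,\Delta,p$, its private input, and its \emph{history}, which lists what it received in each earlier round. The private input includes any random bits that the protocol uses. We let $\mathcal M$ be the set of messages of a protocol $P$. Once the network and the inputs are fixed, $P(v,r)$ denotes the action of $v$ in round $r$ of the faultless execution. If $P$ has length $T$, we let all nodes listen in rounds $r\le0$ and $r>T$.

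\begin{definition}[Non-Adaptive Protocol~\cite{CHHZ19}]
A protocol is non-adaptive if each node $v$ is given the list $L_v$ of rounds in which it receives a message in the faultless execution.
\end{definition}

\textbf{Simulating a Protocol in the Noisy Setting } A simulation of $P$ is a randomized protocol $P'$ for the noisy model. It \emph{succeeds} if every node outputs the history it would have in the faultless execution of $P$ on the same inputs. We call the rounds of $P'$ \emph{slots}. The \emph{overhead} is the number of slots divided by $T$, disregarding additive terms that do not depend on $T$.

\begin{definition}[Topology-Oblivious Simulation]
A simulation is topology-oblivious if the same protocol $P'$ is used on all networks with the given nodes and degree bound. Apart from the inputs of $P$, nodes are given no information about the edges.
\end{definition}

\noindent Repetition, the two oracle-free simulations of~\cite{CHHZ19}, and both of our simulations are topology-oblivious.

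\section{Techniques Overview and Our Formal Results}\label{sec:overview}

In both simulations a node $v$ keeps a counter $t_v$ of its progress, and it never records anything that could be wrong. Faults can therefore delay the simulation but cannot corrupt it. Taking $k=\Theta(\log n)$ in the next two theorems gives success with high probability.

\begin{theorem}\label{thm:nonadaptive}
For every $k\ge0$, \textsc{SimulateNonAdaptive} simulates any non-adaptive protocol of length $T$ in $O((T+\log n+k)\log\Delta)$ slots with probability at least $1-e^{-k}$.
\end{theorem}

\paragraph{Jamming Intuition:} We keep adjacent counters within one of each other, so a counter can be identified by its residue modulo three. For each residue, the nodes that lag behind jam the channel while the others run Decay. A node that hears one of the others knows that no neighbor lags. Making this test reliable takes $O(\log^2\Delta)$ slots, so we run it only once per $\log\Delta$ simulated rounds. In that many rounds a node depends on the messages of only $O(\Delta)$ nodes, and $O(\log\Delta)$ repetitions protect all of them.

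\begin{theorem}\label{thm:general}
For every $k\ge0$, \textsc{SimulateGeneral} simulates any protocol of length $T$ in $O(T\log^2\Delta+(\log n+k)\log\Delta)$ slots with probability at least $1-e^{-k}$.
\end{theorem}

\paragraph{Certificate Intuition:} Each possible outcome of a round has a certificate made of at most two receptions. Suppose that the nodes that broadcast in $P$ do so, while the other nodes send pings at random. A listener that hears a message knows that it had one broadcasting neighbor, and a listener that hears a ping knows that it had none. To certify a collision, we let each broadcaster use at most one of two slots. A listener that hears something in both has two broadcasting neighbors. One pass of Decay produces the appropriate certificate with constant probability, and the accumulation of delays costs one more factor of $\log\Delta$.

\medskip
In our lower bounds, $\eps\in(0,1)$ is arbitrary, and $c>0$ and $\Delta_0$ depend only on $\eps$ and $p$. The simulation may use identifiers, public randomness and unbounded messages.

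\begin{theorem}\label{thm:lb-nonadaptive}
Let $n\ge\Delta\ge\Delta_0$ and $1\le T\le\Delta^{1-\eps}$. There is a non-adaptive protocol of length $T$ such that every topology-oblivious simulation with at most $cT\log\Delta$ slots fails with probability greater than $1/2$ on some network for which the lists $L_v$ are correct.
\end{theorem}

\begin{theorem}\label{thm:lb-general}
Let $n\ge\Delta\ge\Delta_0$ and $1\le T\le\Delta^{1-\eps}$. There is a protocol of length $T$ such that every topology-oblivious simulation with at most $cT\min\{\log n,\log^2\Delta\}$ slots fails with probability greater than $1/2$ on some network.
\end{theorem}

\paragraph{Lower Bound Construction Intuition:} Consider a crowd of receivers, each of which has a collision in every round. The sizes of these collisions range over $\Theta(\log\Delta)$ scales. A slot can serve essentially one round at one scale, so in a short simulation some round and scale are served only a small multiple of $\log\Delta$ times. Many receivers have faults in all of those slots. There are too many of them for the senders to notice each one. We pick an unnoticed receiver and delete edges until its collision becomes a successful reception. A small multiple of $\log n$ extra faults hides this change from the whole network, and in a large network such an event happens somewhere.

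\begin{corollary}\label{cor:tight}
Fix $\eps\in(0,1)$ and consider topology-oblivious simulations that succeed with high probability.
\begin{enumerate}[(a)]
\item If $\log n\le T\le\Delta^{1-\eps}$, then the optimal number of slots is $\Theta(T\min\{\log n,\log^2\Delta\})$ for general protocols and $\Theta(T\log\Delta)$ for non-adaptive protocols.
\item If all protocols can be simulated in $f(\Delta)\cdot T+\Delta^{1-\eps}\poly(\log n)$ slots, then $f(\Delta)=\Omega(\log^2\Delta)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) combines the four theorems with the $O(T\log n)$ bound given by repetition. For (b), apply Theorem~\ref{thm:lb-general} with $n=2^{\lceil\log^2\Delta\rceil}$ and $T=\lfloor\Delta^{1-\eps/2}\rfloor$. The additive term is then $o(T)$.
\end{proof}

\section{Efficient Simulations for Noisy Radio Networks}

Throughout this section we fix the network and the inputs of $P$. The simulations use the messages of $\mathcal M$ and two new symbols, \ping{} and \jam. A node listens whenever it is not told to broadcast. At the end it outputs the history it has recorded, with ``nothing'' in all other rounds. This output is correct for isolated nodes, so we assume from now on that every node has a neighbor.

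\subsection{Warmup: Synchronization without Progress Detection}\label{sec:sync}

Our simulations run in \emph{phases}. Each counter $t_v$ starts at $1$ and may be incremented once, at the end of a phase. A phase has three \emph{stages}, numbered $\rho=0,1,2$.

\begin{definition}[Target]
The target $\tau_v$ of node $v$ in stage $\rho$ is the element of $\{t_v-1,t_v,t_v+1\}$ that is congruent to $\rho$ modulo $3$. The node is \emph{current} in this stage if $\tau_v=t_v$, and \emph{late} if $\tau_v=t_v+1$.
\end{definition}

Each node is current in exactly one stage of each phase. Let $\ell=\lceil\log\Delta\rceil+1$. For $1\le d\le\Delta$, call $i=\lceil\log d\rceil+1\in[\ell]$ the \emph{scale of $d$}. For this $i$, the probability $q=2^{-i}$ satisfies $1/4<dq\le1/2$, and therefore
\begin{equation}\label{eq:decay}
dq(1-q)^{d-1}\ge dq(1-dq)\ge 1/8 .
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{CheckReady} for node $v$}
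\begin{algorithmic}
\For{$i=1,\dots,\ell$} \Comment{One slot each}
  \State \textbf{if} $v$ is late \textbf{then} broadcast \jam{} \textbf{else} broadcast \ping{} with probability $2^{-i}$
\EndFor
\State \Return true if and only if $v$ received \ping
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sync}
Suppose that a node increments its counter only if \textsc{CheckReady} returned true in the stage of that phase in which the node was current. Then the following hold whenever a node $v$ is current.
\begin{enumerate}[(a)]
\item Every $u\in N(v)$ has $\tau_u=t_v$. In particular, $u$ is late if and only if $t_u<t_v$.
\item If \textsc{CheckReady} returns true at $v$, then no neighbor of $v$ is late.
\item If no neighbor of $v$ is late, then \textsc{CheckReady} returns true at $v$ with probability at least $(1-p)/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ receives \ping, then the sender is not late. All other neighbors are silent in that slot, so they are not late either. This proves (b).

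For (a), we show by induction over phases that adjacent counters differ by at most one. This holds initially. If it holds during a phase, then $t_v\in\{t_u-1,t_u,t_u+1\}$ for $u\in N(v)$, which gives (a) for that phase. By (b), $v$ then increments its counter only if $t_v\le t_u$ for all $u\in N(v)$. So the invariant holds in the next phase.

For (c), consider the slot at the scale of $|N(v)|$. By~\eqref{eq:decay}, exactly one neighbor broadcasts with probability at least $1/8$. Independently, $v$ listens with probability at least $1/2$ and has no fault with probability $1-p$.
\end{proof}

We bound the accumulated delay with the following form of the blaming chain argument of~\cite{CHHZ19}. It is proved in Appendix~\ref{sec:tail}.

\begin{lemma}\label{lem:chain}
Let $\delta\in(0,1)$. Suppose that for each node $v$ and each $x\ge1$ there is a fixed set $B(v,x)\ni v$ of at most $b$ nodes with the following property. If a phase starts with $t_v=x$ and with $t_u\ge x$ for all $u\in B(v,x)$, then $t_v$ increases in that phase with probability at least $1-\delta$, conditioned on all earlier phases. Then for all integers $X\ge1$ and all $k\ge0$, with probability at least $1-e^{-k}$ all counters exceed $X$ after
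\[
\left\lceil X+\frac{2\,(X\ln(2b)+\ln n+k)}{\ln(1/\delta)}\right\rceil\quad\text{phases.}
\]
\end{lemma}

\subsection{Simulation for Non-Adaptive Protocols}\label{sec:nonadaptive}

Let $H=\lceil\log\Delta\rceil$. \emph{Epoch} $e$ consists of rounds $(e-1)H+1,\dots,eH$ of $P$, and in this section counters and targets refer to epochs. We say that $v$ \emph{knows} $P(v,r)$ if it has recorded a message for every round of $L_v$ before $r$. Choose $A=O(\log\Delta)$ large enough that
\begin{equation}\label{eq:A}
2\Delta H\,p^A+\Big(1-\frac{1-p}{16}\Big)^{A}\le\frac1\Delta .
\end{equation}

\begin{algorithm}[H]
\caption{One phase of \textsc{SimulateNonAdaptive} for node $v$}
\begin{algorithmic}
\For{$\rho=0,1,2$}
  \State run \textsc{CheckReady} $A$ times
  \For{each round $r$ of epoch $\tau_v$, in order} \Comment{A ``window'' of $A$ slots}
    \If{$v$ knows $P(v,r)$ and it is a message}
      \State broadcast it in all slots of the window
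    \EndIf
    \If{$v$ is current, $r\in L_v$, and $v$ received a message in the window}
      \State record that message for round $r$
    \EndIf
  \EndFor
\EndFor
\If{\textsc{CheckReady} returned true while $v$ was current}
  \State increment $t_v$ if all rounds of $L_v$ in epoch $t_v$ are recorded
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:na-sound}
Every recorded message is correct. Moreover, if $v$ is current, $r\in L_v$, and $u$ is the neighbor from which $v$ receives in round $r$ of $P$, then in the window for $r$ the node $v$ listens and no neighbor other than $u$ broadcasts.
\end{lemma}
\begin{proof}
We use induction over windows. By Lemma~\ref{lem:sync}(a), $v$ and all its neighbors associate the window with the same round $r$. Their records are correct so far, so each of them either listens or performs its true action in round $r$. Among these nodes only $u$ broadcasts in round $r$ of $P$. Hence $v$ listens, and the only message it can receive is $P(u,r)$.
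\end{proof}

\begin{lemma}\label{lem:na-progress}
\textsc{SimulateNonAdaptive} satisfies the hypothesis of Lemma~\ref{lem:chain} with $b=3\Delta$ and $\delta=1/\Delta$.
\end{lemma}
\begin{proof}
Fix $v$ and an epoch $e$, and let $a=(e-1)H$. For each node $u$ put $C_0(u)=\{u\}$. For $1\le j\le H$, put $C_j(u)=C_{j-1}(u)\cup C_{j-1}(u')$ if $u$ receives from $u'$ in round $a+j$ of $P$, and put $C_j(u)=C_{j-1}(u)$ if $u$ receives nothing. Then $|C_j(u)|\le2^j$. Let $C=C_H(v)$ and $B(v,e)=C\cup N(v)$. We have $|C|\le2\Delta$ and $|B(v,e)|\le3\Delta$.

Suppose that a phase starts with $t_v=e$ and with all counters in $B(v,e)$ at least $e$. Consider the stage in which $v$ is current. By Lemma~\ref{lem:sync}(c) and~\eqref{eq:A}, two events occur with probability at least $1-1/\Delta$. First, some run of \textsc{CheckReady} returns true at $v$. Second, every node of $C$ has a slot without a fault in each of the $H$ windows. Assume that both occur.

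We claim that after the $j$th window, every $u$ with $C_j(u)\subseteq C$ has recorded all its messages up to round $a+j$. Such a node lies in $C$, so $t_u\ge e$, and this gives the claim for $j=0$. Let $j\ge1$. If $t_u>e$ there is nothing to prove, so let $t_u=e$. Then $u$ is current, and by induction it has all its messages up to round $a+j-1$. Suppose that $u$ receives from $u'$ in round $a+j$. Then $C_{j-1}(u')\subseteq C$, so $u'$ knows $P(u',a+j)$ by induction. By Lemma~\ref{lem:sync}(a) the target of $u'$ is $e$, so $u'$ broadcasts throughout the window. By Lemma~\ref{lem:na-sound}, $u$ receives the message in its slot without a fault. This proves the claim. Taking $u=v$ and $j=H$ shows that $v$ increments its counter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
Apply Lemma~\ref{lem:chain} with $X=\lceil T/H\rceil$. With probability at least $1-e^{-k}$, all counters exceed $X$ after $O(X+(\log n+k)/\log\Delta)$ phases. All outputs are then correct by Lemma~\ref{lem:na-sound}. A phase has $3A(\ell+H)=O(\log^2\Delta)$ slots. Since $\Delta\le n$, the total is $O((T+\log n+k)\log\Delta)$.
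\end{proof}

\subsection{General Protocol Simulation}\label{sec:general}

Counters and targets now refer to single rounds of $P$. Node $v$ has recorded its history for all rounds before $t_v$, so it can compute $P(v,\tau_v)$ unless it is late. Call $v$ a \emph{speaker} in a stage if it is not late and $P(v,\tau_v)$ is a message. The next routine searches for a certificate of what $v$ receives in round $\tau_v$.

\begin{algorithm}[H]
\caption{\textsc{Certify} for node $v$}
\begin{algorithmic}
\For{$i=1,\dots,\ell$} \Comment{Three slots each}
  \If{$v$ is a speaker}
    \State broadcast $P(v,\tau_v)$ in slot 1
    \State with probability $2^{-i}$, pick one of slots 2 and 3 uniformly and broadcast \ping{} in it
  \Else
    \State with probability $2^{-i}$, broadcast \ping{} in slot 1
    \State \textbf{if} $v$ received a message of $\mathcal M$ in slot 1 \textbf{then} its verdict is that message
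    \State \textbf{if} $v$ received \ping{} in slot 1 \textbf{then} its verdict is ``nothing'' \Comment{Silence}
    \State \textbf{if} $v$ received \ping{} in both slots 2 and 3 \textbf{then} its verdict is ``nothing'' \Comment{Collision}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:certify}
Suppose that all recorded histories are correct, that $v$ is current and not a speaker, and that no neighbor of $v$ is late. Then every verdict of $v$ equals what $v$ receives in round $t_v$ of $P$. Moreover, $v$ reaches a verdict with probability at least $(1-p)^2/256$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sync}(a), the speakers in $N(v)$ are exactly the neighbors that broadcast in round $t_v$ of $P$. Let $a$ be their number. All of them broadcast in slot 1. So if $v$ receives a message of $\mathcal M$ there, then $a=1$ and the message is the right one. If $v$ receives \ping{} there, then $a=0$. Only speakers use slots 2 and 3, and none uses both in the same iteration. So receptions in both slots imply $a\ge2$. In each case the verdict is correct.

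For the probability bound we consider one iteration, chosen according to $a$.
\begin{itemize}
\item If $a=0$, take the scale of $|N(v)|$. As in Lemma~\ref{lem:sync}(c), $v$ receives \ping{} in slot 1 with probability at least $(1-p)/16$.
\item If $a=1$, take $i=\ell$. There are at most $\Delta$ non-speakers in $N(v)\cup\{v\}$, and with probability at least $1-\Delta2^{-\ell}\ge1/2$ none of them broadcasts in slot 1. So $v$ receives the speaker's message with probability at least $(1-p)/2$.
\item If $a\ge2$, take the scale $i$ of $a$ and let $q=2^{-i}$. The probability that exactly one neighbor uses slot 2 and exactly one uses slot 3 is
\[
a(a-1)(q/2)^2(1-q)^{a-2}\ge\frac{(aq)^2}{8}(1-aq)\ge\frac1{256}.
\]
Node $v$ listens in both slots, and with probability $(1-p)^2$ it has a fault in neither.\qedhere
\end{itemize}
\end{proof}

\begin{algorithm}[H]
\caption{One phase of \textsc{SimulateGeneral} for node $v$}
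\begin{algorithmic}
\For{$\rho=0,1,2$}
  \State run \textsc{CheckReady}, then \textsc{Certify}
\EndFor
\State consider the stage in which $v$ was current
\If{\textsc{CheckReady} returned true, and $v$ was a speaker or reached a verdict}
  \State record the verdict for round $t_v$ (a speaker records ``nothing'')
  \State increment $t_v$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:sync}(b), a node records a verdict only when none of its neighbors is late. So by Lemma~\ref{lem:certify} and induction over phases, all recorded histories are correct.

Let $B(v,x)=N(v)\cup\{v\}$. Suppose that a phase starts with $t_v=x$ and with all counters in $B(v,x)$ at least $x$. Then no neighbor of $v$ is late when $v$ is current. The two routines use independent coins and faults, so Lemmas~\ref{lem:sync}(c) and~\ref{lem:certify} show that $t_v$ increases with probability at least $\gamma=(1-p)^3/4096$. Apply Lemma~\ref{lem:chain} with $b=\Delta+1$, $\delta=1-\gamma$ and $X=T$. With probability at least $1-e^{-k}$, all counters exceed $T$ after $O(T\log\Delta+\log n+k)$ phases. Each phase has $12\ell=O(\log\Delta)$ slots.
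\end{proof}

\textsc{Certify} distinguishes silence from collision. Hence Theorem~\ref{thm:general} also holds when $P$ relies on collision detection at listeners, although the noisy network does not provide it.

\section{Lower Bounds}\label{sec:lower}

Both constructions use bipartite networks on at most $\Delta$ nodes, so the degree bound holds automatically. One side is a set $U$ of \emph{senders}, partitioned into groups $U_1,\dots,U_T$. In $P$, the nodes of $U_t$ broadcast in round $t$ and listen otherwise. The other side is a set $R$ of \emph{receivers}, which always listen in $P$. In the simulation any node may broadcast at any time. The inputs of $P$ will not depend on the choice of edges.

We choose the network at random. We also fix all private and public random strings of the simulation, so that its execution is determined by the network and the faults. It suffices to show that for every such fixing, the simulation succeeds with probability less than $1/2$. Averaging then gives a single bad network. We take $c\le1$ sufficiently small and $\Delta$ sufficiently large in terms of $\eps$ and $p$. The number of slots is denoted by $T'$, and in both proofs $T'\le\Delta^{1-\eps}\log^2\Delta\le\Delta$.

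Let $W_s$ be the set of senders that broadcast in slot $s$. These sets can depend on the edges and on the faults. We remove this dependence by a union bound over short descriptions of them.

\begin{definition}[Sketch]
Fix an integer $w$. Slot $s$ is \emph{sparse} if $|W_s|<w$ and \emph{dense} otherwise. Let $Z_s=W_s$ for sparse slots. For dense slots, let $Z_s$ consist of the $w$ lowest-numbered elements of $W_s$. The sketch of the execution is $Z=(Z_1,\dots,Z_{T'})$.
\end{definition}

\begin{lemma}\label{lem:union}
Suppose that the neighborhoods of the receivers are chosen independently. For each possible sketch $Z$, fix a set of $M$ receivers and a property that depends only on a receiver's own neighborhood and faults. Suppose that each of these receivers has the property with probability at least $\eta$. Then, except with probability $\Delta^{wT'}e^{-\eta M/8}$, for every $Z$ at least $\eta M/2$ of its receivers have its property.
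\end{lemma}
\begin{proof}
For a fixed $Z$, the Chernoff bound gives failure probability at most $e^{-\eta M/8}$. There are at most $(|U|+1)^{wT'}\le\Delta^{wT'}$ sketches.
\end{proof}

\subsection{Non-Adaptive Protocols}

\textbf{Construction.} Let $U_t=\{u_{t,0},u_{t,1}\}$, and let $u_{t,i}$ broadcast the bit $i$ in round $t$. There are $M=\lfloor\Delta/2\rfloor$ receivers. For each receiver $v$ and each $t$, choose an independent uniform bit $\beta_{v,t}$ and join $v$ to $u_{t,\beta_{v,t}}$. The remaining nodes are isolated. In round $t$ of $P$, receiver $v$ receives $\beta_{v,t}$. So the protocol is non-adaptive, with $L_v=[T]$ for receivers and $L_v=\emptyset$ for all other nodes.

Let $T'\le cT\log\Delta$ and $z=\lceil\Delta^{1-\eps/2}\rceil$. Slot $s$ is \emph{$t$-open} for a receiver $v$ if $W_s$ meets $U_t$ and $v$ has at most one neighbor in $W_s\setminus U_t$. We call $v$ \emph{blind to $t$} if it has a fault in each of its $t$-open slots.

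\begin{lemma}\label{lem:blind}
With probability $1-o(1)$ as $\Delta\to\infty$, there is a $t$ to which at least $2z$ receivers are blind.
\end{lemma}
\begin{proof}
Let $w=\lceil10\log\Delta\rceil$, and fix a sketch $Z$ and a receiver $v$. If a set of senders meets $a$ groups, then the number of neighbors of $v$ in it dominates a binomial variable with parameters $a$ and $1/2$. So this number is at most one with probability at most $(a+1)2^{-a}$.

Suppose that $s$ is sparse and $Z_s$ meets $a$ groups. Then $s$ can be $t$-open for only $a$ values of $t$, each with probability at most $a2^{1-a}$. Since $a^22^{1-a}\le3$, there is a $t=t(Z)$ for which the expected number of sparse $t$-open slots is at most $3T'/T\le3c\log\Delta$. By Markov's inequality, there are more than $12c\log\Delta$ of them with probability at most $1/4$.

If $s$ is dense, then $Z_s\setminus U_t$ meets at least $4\log\Delta$ groups. So $v$ has at most one neighbor in this set with probability at most $1/(4\Delta)$. This happens for some dense slot with probability at most $1/4$.

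Consider the property that $v$ has at least two neighbors in $Z_s\setminus U_t$ for every dense $s$, and has a fault in every sparse $t$-open slot. Its probability is at least $\frac12p^{12c\log\Delta}\ge\eta:=\frac12\Delta^{-\eps/4}$. If $Z$ is the actual sketch, then a receiver with this property is blind to $t(Z)$. We have $\eta M=\Omega(\Delta^{1-\eps/4})$ and $wT'\ln\Delta=O(\Delta^{1-\eps}\log^3\Delta)$. Since $\eta M/2\ge2z$, Lemma~\ref{lem:union} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-nonadaptive}]
Fix $t$, and condition on all faults and on all bits $\beta_{v,t'}$ with $t'\ne t$. We compute the execution slot by slot and reveal the bits $\beta_{v,t}$ only as needed. The actions in a slot are determined by earlier receptions. The receptions in the slot are then determined as follows.
\begin{itemize}
\item For a receiver $v$, we reveal $\beta_{v,t}$ if the slot is $t$-open for $v$ and $v$ has no fault. Otherwise what $v$ receives does not depend on this bit.
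\item For a sender $u\in U_t$, we reveal the hidden bits of broadcasting receivers one at a time. We stop when two broadcasting neighbors of $u$ are known, or when no such hidden bit remains. Call these steps \emph{probes}.
\item For every other sender, all edges are already known.
\end{itemize}

Conditioned on the past, each probe finds a neighbor of the probing sender with probability $1/2$. At most $4T'\le z/4$ probes do so in total. By the Chernoff bound, there are more than $z$ probes with probability at most $e^{-z/16}$. The bit of a receiver that is blind to $t$ can be revealed only by a probe. So if $2z$ receivers are blind to $t$ and there are at most $z$ probes, then at least $z$ bits remain hidden.

Conditioned on everything revealed, all outputs are determined, while the hidden bits are independent and uniform. A correct output of $v$ contains $\beta_{v,t}$. Hence the probability that the simulation succeeds and that $2z$ receivers are blind to $t$ is at most $e^{-z/16}+2^{-z}$. Summing over $t$ and using Lemma~\ref{lem:blind}, the success probability is at most $o(1)+T(e^{-z/16}+2^{-z})<1/2$.
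\end{proof}

\subsection{General Protocols}

If $\Delta>n^{1/4}$, then $\log\Delta>\frac14\log n$, and Theorem~\ref{thm:lb-general} follows from Theorem~\ref{thm:lb-nonadaptive}. So assume that $\Delta\le n^{1/4}$, and let $T'\le cT\min\{\log n,\log^2\Delta\}$. We first study a single component of the final network.

\medskip
\noindent\textbf{Construction.} Let $J=\lfloor\frac\eps4\log\Delta\rfloor$ and $m=2^{J+3}$. Each group $U_t$ has $m$ senders, all of which broadcast the bit $1$ in round $t$. Note that $|U|=mT\le8\Delta^{1-3\eps/4}\le\Delta/2$. The receivers form classes $R_1,\dots,R_J$ of size $M=\lfloor\Delta/(2J)\rfloor$ each. In the random network $G$, each receiver in $R_j$ is joined to each sender independently with probability $2^{-j}$.

For $v\in R$ and $t\in[T]$, let $G^{v,t}$ be obtained from $G$ by deleting all edges between $v$ and $U_t$ except the one to the lowest-numbered neighbor, if there is one. Suppose that $v$ has at least two neighbors in $U_t$. Then in round $t$ of $P$ it receives nothing on $G$, but it receives $1$ on $G^{v,t}$.

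Consider an execution of the simulation on $G$. Slot $s$ is \emph{critical} for $(v,t)$ if $v$ has a neighbor in $W_s\cap U_t$ and at most one neighbor in $W_s\setminus U_t$. It is \emph{direct} for $(v,t)$ if $v$ has exactly one neighbor in $W_s$ and this neighbor lies in $U_t$. Receiver $v$ is \emph{pivotal} for $t$ if there is a slot in which $v$ broadcasts and some $u\in N(v)\cap U_t$ has at most two broadcasting neighbors. Let $\kappa=16T'/T$.

\begin{definition}[Vulnerable Pair]
The pair $(v,t)$ is vulnerable in an execution on $G$ if
\begin{enumerate}[(i)]
\item $v$ has at least two neighbors in $U_t$,
\item at most $\kappa$ slots are critical for $(v,t)$,
\item $v$ has a fault in every slot that is direct for $(v,t)$, and
\item $v$ is not pivotal for $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:vulnerable}
With probability at least $1/2$ over $G$ and the faults, some pair is vulnerable.
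\end{lemma}
\begin{proof}
Let $w=\lceil m\log\Delta\rceil$ and fix a sketch $Z$. Choose $t\in[T]$ and $j\in[J]$ uniformly, and let $v$ be a receiver in $R_j$. The probability that $v$ has at most one neighbor among $a\ge1$ given senders is
\begin{equation}\label{eq:few}
(1-2^{-j})^{a-1}(1+\mu)\le(1+\mu)e^{-\mu},\qquad\text{where }\mu=(a-1)2^{-j}.
\end{equation}
We show that each of the following four events has probability at most $1/8$.
\begin{enumerate}
\item \emph{$v$ has at most one neighbor in $U_t$.} This follows from~\eqref{eq:few}, since $\mu\ge(m-1)2^{-J}\ge7$.

\item \emph{For some dense $s$, $v$ has at most one neighbor in $Z_s\setminus U_t$.} This set has at least $w-m$ elements, so $\mu\ge8\log\Delta-9$. By~\eqref{eq:few}, each of the at most $\Delta$ dense slots contributes at most $1/(8\Delta)$.

\item \emph{More than $\kappa$ sparse slots are critical for $(v,t)$.} Whatever $N(v)$ is, a slot is critical for at most two values of $t$. So the expected number of sparse critical slots is at most $2T'/T$, and Markov's inequality applies.

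\item \emph{More than $y:=64T'/(TJ)$ sparse slots are direct for $(v,t)$.} Consider a sparse slot with $|Z_s|=a\ge1$, and put $\xi_i=a2^{-i}$. The slot is direct with probability
\[
\frac1{TJ}\sum_{i=1}^J\xi_i(1-2^{-i})^{a-1}\le\frac2{TJ}\sum_{i=1}^J\xi_ie^{-\xi_i}\le\frac2{TJ}\sum_{i=1}^J\min\{\xi_i,1/\xi_i\}\le\frac8{TJ}.
\]
So the expected number of sparse direct slots is at most $y/8$, and Markov's inequality applies again.
\end{enumerate}

Hence there are $t=t(Z)$ and $j=j(Z)$ such that a receiver in $R_j$ avoids all four events with probability at least $1/2$. Since $J\ge\frac\eps8\log\Delta$, we have $y\le(512c/\eps)\log\Delta$. So $p^y\ge\Delta^{-\eps/4}$ for small $c$. Consider the property that a receiver avoids the four events and has a fault in each of its sparse direct slots. Its probability is at least $\eta:=\frac12\Delta^{-\eps/4}$. If $Z$ is the actual sketch, then no dense slot is critical or direct for a receiver with this property, so that receiver satisfies (i), (ii) and (iii).

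We have $\eta M=\Omega(\Delta^{1-\eps/4}/\log\Delta)$ and $wT'\ln\Delta=O(\Delta^{1-3\eps/4}\log^4\Delta)$. By Lemma~\ref{lem:union}, with probability at least $1/2$ there is a $t$ for which at least $\eta M/2$ receivers satisfy (i), (ii) and (iii). In each slot, each of the $m$ senders in $U_t$ makes at most two receivers pivotal. So at most $2mT'=O(\Delta^{1-3\eps/4}\log^2\Delta)$ receivers are pivotal for $t$. This is less than $\eta M/2$, so some receiver also satisfies (iv).
\end{proof}

For a network $G'$ on the nodes of the component, let $\err(G')$ be the probability, over the faults, that some node of $G'$ outputs a wrong history.

\begin{lemma}\label{lem:hide}
For every fixed $G$, the probability that some pair is vulnerable is at most
\[
\err(G)+p^{-\kappa}\sum_{v\in R}\sum_{t\in[T]}\err(G^{v,t}).
\]
\end{lemma}
\begin{proof}
Fix $(v,t)$. Let $\mathcal F$ be the set of fault patterns $\omega$ for which, in the execution on $G$, the pair $(v,t)$ is vulnerable and the output of $v$ is correct. It suffices to prove that $\Pr[\mathcal F]\le p^{-\kappa}\err(G^{v,t})$.

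For $\omega\in\mathcal F$, let $S$ be the set of slots that are critical for $(v,t)$. Let $\omega^*$ be obtained from $\omega$ by giving $v$ a fault in every slot of $S$. We claim that all nodes take the same actions and receive the same messages in the three executions $(G,\omega)$, $(G,\omega^*)$ and $(G^{v,t},\omega^*)$. We use induction over slots. If the receptions agree before slot $s$, then the actions agree in slot $s$, because the simulation is topology-oblivious. Only $v$ and the endpoints of deleted edges could then have different receptions.
\begin{itemize}
\item Suppose that $s\in S$. Under $\omega^*$ the node $v$ has a fault and receives nothing. In $(G,\omega)$ either it has at least two broadcasting neighbors, or the slot is direct and it has a fault by (iii). So it receives nothing there as well.
\item Suppose that $s\notin S$. Then $v$ has no neighbor in $W_s\cap U_t$, or it has at least two neighbors in $W_s\setminus U_t$. In both cases the deleted edges do not affect what $v$ receives.
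\item Let $u\in U_t$ be a sender that lost its edge to $v$. If $v$ does not broadcast, then $u$ is unaffected. If $v$ broadcasts, then by (iv) $u$ has at least three broadcasting neighbors in $G$. It therefore has at least two in $G^{v,t}$, and it receives nothing in either network.
\end{itemize}
This proves the claim. In particular, $v$ has the same output in $(G^{v,t},\omega^*)$ as in $(G,\omega)$. By (i), this output is wrong for $G^{v,t}$.

The claim also shows that $\omega^*$ determines $S$, as the set of critical slots in $(G,\omega^*)$. So all $\omega\in\mathcal F$ with the same image $\omega^*$ agree with $\omega^*$ outside $\{v\}\times S$. Their total probability is at most $p^{-|S|}\Pr[\omega^*]$, and $|S|\le\kappa$ by (ii). Summing over the images gives $\Pr[\mathcal F]\le p^{-\kappa}\err(G^{v,t})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-general}]
Generate a component by drawing $G$ and then choosing uniformly from the list consisting of $G$ and all the $G^{v,t}$. This list has $1+|R|T\le\Delta^2$ entries. By Lemmas~\ref{lem:vulnerable} and~\ref{lem:hide}, the simulation fails on the component with probability at least $p^\kappa/(2\Delta^2)$. Since $\kappa\le16c\log n$, we have $p^\kappa\ge n^{-1/8}$ for small $c$. Since $\Delta\le n^{1/4}$, the failure probability is at least $\frac12n^{-5/8}$.

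The final network consists of $\lfloor n^{3/4}\rfloor$ independently generated components on disjoint sets of nodes, and all remaining nodes are isolated. The random strings are fixed, so the components fail independently. The simulation therefore succeeds with probability at most $\exp(-\Omega(n^{1/8}))<1/2$.
\end{proof}

\section{Conclusion}

We showed that every radio network protocol can be protected against erasures with overhead $O(\log^2\Delta)$, and that $O(\log\Delta)$ suffices for non-adaptive protocols. For topology-oblivious simulations and $\log n\le T\le\Delta^{1-\eps}$, the better of our simulation and plain repetition is optimal. In this range, not knowing when to expect a message costs an extra factor of $\Theta(\log\Delta)$ as long as $\Delta\le2^{\sqrt{\log n}}$.

Our lower bounds rely on nodes not knowing their neighbors. Nodes can learn their neighbors in $O(\Delta\log n)$ slots, so the argument does not extend to much longer protocols. We leave open whether the overhead $\min\{\log n,\log^2\Delta\}$ remains necessary when $T$ is much larger than $\Delta$, or when the topology is known. By Corollary~\ref{cor:tight}(b), a topology-oblivious simulation with overhead $o(\log^2\Delta)$ would need an additive term that is almost linear in $\Delta$. We also do not know whether the additive $O(\log n\log\Delta)$ in our upper bounds can be reduced to $O(\log n)$.

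\appendix

\section{Tail Bounds}\label{sec:tail}

We sum over blaming chains by means of an exponential moment. This requires no independence between the delays of different nodes.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $D_{v,x}$ be the number of phases completed when $t_v$ first reaches $x$, so that $D_{v,1}=0$. Put $\lambda=\delta^{-1/2}>1$. We show by induction on $x$ that $\E[\lambda^{D_{v,x}}]\le(2b\lambda)^{x-1}$ for all $v$.

Let $S=\max_{u\in B(v,x)}D_{u,x}$. This is a stopping time, and by induction it is almost surely finite. In every phase after the first $S$ that starts with $t_v=x$, the counter $t_v$ increases with conditional probability at least $1-\delta$. So, conditioned on the first $S$ phases, $D_{v,x+1}-S$ is stochastically dominated by a geometric variable $Y$ with $\Pr[Y>j]=\delta^j$. We have
\[
\E[\lambda^Y]=\frac{(1-\delta)\lambda}{1-\delta\lambda}=(1+\sqrt\delta)\lambda\le2\lambda ,
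\]
and therefore
\[
\E[\lambda^{D_{v,x+1}}]\le2\lambda\,\E[\lambda^S]\le2\lambda\sum_{u\in B(v,x)}\E[\lambda^{D_{u,x}}]\le(2b\lambda)^x .
\]
By Markov's inequality and a union bound, the probability that some counter is still at most $X$ after $F$ phases is at most $n(2b)^X\lambda^{X-F}$. This is at most $e^{-k}$ once $(F-X)\ln\lambda\ge X\ln(2b)+\ln n+k$.
\end{proof}

\end{document}
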